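# Reachability in timed automata with diagonal constraints: a quadratic test between zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the forward analysis of timed automata whose guards may compare the difference of two clocks with a constant. No extrapolation of finite range is sound for these automata. The finite simulations of Gastin, Mukherjee and Srivathsan are sound, but their tests between zones are NP-hard. We show that this cost can be avoided. For $n$ clocks and maximal constant $M$, we give an operator of finite range that replaces every reachable zone by a single equivalent zone in $O(n^2)$ operations. Zones can then be compared in $O(n^2)$ operations, as in the diagonal-free case. The resulting constants are $O(nM)$, which is optimal. A second operator handles arbitrary zones in polynomial time. On the negative side, we extend the known hardness results to all simulations between configurations: unless $\mathrm{NP}=\mathrm{ZPP}$, none has both an exponential finiteness bound and a polynomial-time test on all zones.

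## 1 Introduction

Timed automata [1] model real-time systems by adding clocks to finite automata. A transition may reset some clocks and may be guarded by constraints such as $x\le 4$. Constraints such as $x-y<5$ are called *diagonal*. They can be eliminated [4], but in general only at the price of an exponentially larger automaton [6].

Reachability is usually decided by a forward enumeration of *zones*, which are sets of clock valuations defined by difference constraints. There are two standard ways to make the enumeration terminate. *Extrapolation* enlarges each zone to a member of a finite family. *Simulation* discards a zone $Z$ when each of its valuations is simulated by a valuation of a stored zone $Z'$. Without diagonal constraints both work well, and the simulation test takes $O(n^2)$ operations for $n$ clocks [2, 14].

With diagonal constraints, Bouyer [5] proved that no extrapolation of finite range is sound. Gastin, Mukherjee and Srivathsan [11] gave a finite simulation $\preccurlyeq^d_{LU}$ and showed that deciding $Z\not\preccurlyeq^d_{LU}Z'$ is NP-complete. Their later $\mathcal G$-simulation [12] is much faster in practice, but its test is also NP-hard; see the survey [7].

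In this paper we give a termination mechanism for diagonal constraints that has quadratic cost and does not split zones. Let $M$ be the maximal constant of the automaton. Our main result (Theorems 8 and 10) is an operator $\mathrm{Norm}$ on the zones that occur in forward analysis, with the following properties.

- $\mathrm{Norm}(Z)$ is a zone, and $Z$ and $\mathrm{Norm}(Z)$ simulate each other.
- It is computed, in canonical form, in $O(n^2)$ arithmetic operations.
- Its constants are at most $n(5M+1)$ in absolute value, and it takes at most $n!\,8^n(2M+2)^{n^2}$ values.

The NP-hard test can therefore be replaced by $\mathrm{Norm}(Z)\subseteq\mathrm{Norm}(Z')$. The order $nM$ of the constants and the exponent $n^2$ of $M$ are both optimal (Proposition 9). With $LU$-bounds added, the test stays quadratic, and on diagonal-free automata the algorithm explores the same tree as that of [14] (Theorem 13).

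Bouyer's theorem does not apply because $\mathrm{Norm}(Z)$ need not contain $Z$: the operator may translate the zone. Its correctness rests on a structural fact. The distances in a reachable zone satisfy a reverse triangle inequality along the order of the clocks, with error at most $M$.

We then locate the source of the NP-hardness. Even arbitrary zones can be normalized in polynomial time (Theorem 14). In contrast, every simulation between configurations with an exponential finiteness bound has a zone test that is hard under randomized reductions (Theorem 18). The hardness thus comes from comparing zones valuation by valuation.

**Related work:** Earlier methods for diagonal constraints split zones [3] or eliminate diagonals by refinement [8]. Both can incur a factor exponential in the number of diagonal constraints. The closest works are [11, 12]. From [11] we take the equivalence $\simeq_M$ and its description by distance graphs, and our reduction adapts the clause gadget given there. The fact that reachable zones order the clocks was used in [13]. Lemma 12 is the test of [14], extended to infinite bounds. Section 5 follows the idea of Frank and Tardos [10] of shrinking weights by simultaneous Diophantine approximation.

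**Organization of the paper:** Section 2 fixes notation. Section 3 constructs the operator, and Section 4 gives the reachability algorithm. Section 5 treats arbitrary zones. Section 6 proves the hardness result, and Section 7 concludes.

## 2 Preliminaries

Let $X$ be a set of $n\ge1$ clocks and let $X_0=X\cup\{x_0\}$. A *valuation* is a map $v:X\to\mathbb R_{\ge0}$, extended by $v(x_0)=0$. The valuation $v+\delta$ adds $\delta$ to every clock of $X$, and $[R]v$ sets the clocks of $R\subseteq X$ to $0$.

An *atomic constraint* has the form $y-x\lhd c$, with distinct $x,y\in X_0$, $c\in\mathbb Z$ and ${\lhd}\in\{<,\le\}$. It is *diagonal* if $x,y\in X$. A *guard* is a conjunction of atomic constraints. It is an *$M$-guard* if its constants lie in $[-M,M]$. Throughout, $M\ge1$ is an integer.

**Definition 1 (Timed automaton).** A timed automaton is a tuple $\mathcal A=(Q,X,\Delta,q_0,F)$ with a finite set $Q$ of states, an initial state $q_0$, accepting states $F\subseteq Q$, and a finite set $\Delta$ of transitions $(q,g,R,q')$, where $g$ is a guard and $R\subseteq X$. It is *$M$-bounded* if all its guards are $M$-guards.

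A *configuration* $(q,v)$ can delay to $(q,v+\delta)$ for any $\delta\ge0$. If $v\models g$, it can take the transition $(q,g,R,q')$ to $(q',[R]v)$. The reachability problem asks whether a state of $F$ can be reached from $(q_0,\mathbf 0)$.

A *zone* is the set of valuations satisfying some guard. It is *time-elapsed* if it is closed under delays. For $t=(q,g,R,q')$, put
$$\mathrm{Post}_t(Z)=\{[R]v+\delta : v\in Z,\ v\models g,\ \delta\ge0\}.$$
The *zone graph* starts at $(q_0,Z_0)$, where $Z_0=\{\mathbf 0+\delta:\delta\ge0\}$. It has an edge from $(q,Z)$ to $(q',\mathrm{Post}_t(Z))$ whenever this zone is non-empty. It reaches the same states as $\mathcal A$ [9]. We call its zones *reachable*.

**Distance graphs.** We draw a constraint $y-x\lhd c$ as an edge $x\to y$ of weight $(\lhd,c)$. A graph for a zone is understood to imply $x\ge0$ for every clock. A cycle is *negative* if its constants have negative sum, or have sum zero and some edge is strict. We use the following standard facts [3].

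A system of such constraints, even with real constants, has a solution iff it has no negative simple cycle. For a non-empty zone $Z$, the *distance*
$$d_Z(x,y)=\sup\{v(y)-v(x):v\in Z\}\in\mathbb Z\cup\{\infty\}$$
is the least sum of constants along a path from $x$ to $y$ in any graph for $Z$. The *canonical graph* $G_Z$ has an edge $x\to y$ with constant $d_Z(x,y)$ whenever $x\ne y$ and this distance is finite. The edge is non-strict iff the supremum is attained. Zones are stored as canonical graphs, so inclusion is tested in $O(n^2)$ operations.

**Simulations.** A *simulation* of $\mathcal A$ is a preorder $\preccurlyeq$ on configurations that relates only configurations with the same state and has the following property. If $(q,v)\preccurlyeq(q,v')$, then each delay from $(q,v)$ is matched by some delay from $(q,v')$, and each transition by the same transition, with the resulting configurations again related.

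We write $(q,Z)\preccurlyeq(q,Z')$ if for every $v\in Z$ there is $v'\in Z'$ with $(q,v)\preccurlyeq(q,v')$. This relation is preserved by every $\mathrm{Post}_t$. We omit the state when it plays no role.

The *index* of $\preccurlyeq$ is the supremum of the lengths of sequences $(q,Z_1),\dots,(q,Z_k)$ with non-empty zones such that $(q,Z_j)\not\preccurlyeq(q,Z_i)$ for all $i<j$. Finiteness in the sense of [11] means finite index.

Following [11], write $v\simeq_M v'$ if, for all $x,y\in X_0$, the numbers $v(y)-v(x)$ and $v'(y)-v'(x)$ are equal, or both exceed $M$, or are both below $-M$.

**Lemma 2 ([11]).** The equivalence $\simeq_M$ is a simulation of every $M$-bounded automaton.

*Proof.* Equivalent valuations satisfy the same $M$-guards. A common delay preserves differences within $X$, and keeps the two values of a clock equal or both above $M$. Each difference after a reset is a difference before it, with the reset clocks replaced by $x_0$. ∎

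We write $Z\equiv_M Z'$ if $Z$ and $Z'$ meet the same classes of $\simeq_M$, that is, if each simulates the other under $\simeq_M$.

## 3 A normalization operator in the presence of diagonal constraints

A non-empty zone $Z$ is *ordered* if the clocks can be numbered so that
$$v(x_0)\le v(x_1)\le\dots\le v(x_n)\qquad\text{for all }v\in Z.$$
We then write $d(i,j)$ for $d_Z(x_i,x_j)$. Two such numberings differ only on clocks that are equal throughout $Z$, so they give the same numbers $d(i,j)$. For $i\le i'\le j'\le j$ we have
$$d(j,i)\le0\le d(i',j')\le d(i,j). \tag{1}$$
We say that $j$ is *between* $i$ and $k$ if $i\le j\le k$ or $k\le j\le i$.

**Definition 3 (Tame zone).** An ordered zone is *tame* (for $M$) if
$$d(i,j)+d(j,k)\le d(i,k)+M\qquad\text{whenever $j$ is between $i$ and $k$.} \tag{2}$$

The next lemma shows that the error in (2) does not accumulate along a path of the automaton.

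**Lemma 4.** The zone $Z_0$ is tame. If $Z$ is tame and $t$ is a transition with an $M$-guard, then $\mathrm{Post}_t(Z)$ is empty or tame.

*Proof.* The zone $\{\mathbf 0\}$ is tame, so it suffices to treat guards, resets and delays separately. Let $d$ and $d'$ be the distances before and after the operation.

*Guards.* Let $g$ be an $M$-guard that meets $Z$. The intersection is ordered by the same numbering. Let $j$ be between $i$ and $k$. We may assume that $i\ne k$ and $d'(i,k)<\infty$.

Take a shortest path from $x_i$ to $x_k$ in the graph formed by $G_Z$ and the edges of $g$. It contains an edge $x_a\to x_b$ such that $j$ is between $a$ and $b$. Let $c$ be the constant of this edge. We claim that
$$d'(a,j)+d'(j,b)\le c+M.$$
There are three cases.

- The edge belongs to $G_Z$. Then $c=d(a,b)$, and the claim follows from (2) and $d'\le d$.
- The edge belongs to $g$ and $a<b$. By (1), both terms are at most $d'(a,b)\le c$, and $c\le M$.
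- The edge belongs to $g$ and $a>b$. By (1), both terms are at most $0$, and $c\ge-M$.

The triangle inequality and the claim give
$$d'(i,j)+d'(j,k)\le d'(i,a)+c+M+d'(b,k)=d'(i,k)+M.$$

*Resets.* Number the reset clocks first, and then the other clocks in their previous order. Then $d'(i,j)=d(\pi(i),\pi(j))$ for a non-decreasing map $\pi$, which sends $0$ and the new numbers of the reset clocks to $0$. Such a map preserves betweenness.

*Delays.* The distances $d(0,j)$ with $j\ge1$ become infinite, and the others do not change. If the left side of (2) changes, then $i=0<k$, so the right side becomes infinite. ∎

Let $Z$ be tame. For $1\le k\le n$, *cut $k$* separates $x_0,\dots,x_{k-1}$ from $x_k,\dots,x_n$. The *gap* $x_k-x_{k-1}$ at this cut has infimum and supremum
$$\ell_k=-d(k,k-1),\qquad u_k=d(k-1,k).$$
Let $e_k$ be the vector equal to $1$ on $x_k,\dots,x_n$ and to $0$ elsewhere. We will use the following observation twice.

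> $(*)$ If two valuations respect the numbering, differ by a multiple of $e_k$, and both have a gap greater than $M$ at cut $k$, then they are $\simeq_M$-equivalent.

Indeed, differences on one side of the cut agree, and $x_j-x_i$ exceeds $M$ in both valuations when $i<k\le j$.

Our first operation removes a large lower bound.

**Lemma 5 (Shifting).** Let $Z$ be tame and let $s_k=\max(0,\ell_k-M-1)$. Then $Z-s_ke_k$ is a tame zone, and $Z-s_ke_k\equiv_M Z$.

*Proof.* Suppose $s_k>0$. After the translation, the gap at cut $k$ is still at least $M+1$. Hence the translated points are valuations in the same order, and $(*)$ gives the equivalence. A translation changes both sides of (2) by the same amount. ∎

Our second operation removes a large upper bound. Call cut $k$ *wide* if $u_k-\ell_k>4M$. This includes the case $u_k=\infty$.

**Lemma 6 (Opening).** Let $Z$ be tame and let cut $k$ be wide. Delete from $G_Z$ all edges $x_i\to x_j$ with $i<k\le j$. The result is the canonical graph of a tame zone $Z'$, and $Z'\equiv_M Z$.

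*Proof.* We have $Z\subseteq Z'$, and $Z'$ satisfies the remaining edges. These edges therefore have the same weights in $G_{Z'}$ as in $G_Z$. In particular, $Z'$ is ordered. It contains $v+\tau e_k$ for all $v\in Z$ and $\tau\ge0$, so the pairs $i<k\le j$ are at infinite distance. Hence the graph is canonical. If a term on the left of (2) has become infinite, then so has the right side. Thus $Z'$ is tame.

It remains to find, for each $v\in Z'$, an equivalent valuation in $Z$. For $i<k\le j$, applying (2) twice gives
$$d(i,k-1)+u_k+d(k,j)\le d(i,j)+2M, \tag{3}$$
$$d(j,k)-\ell_k+d(k-1,i)\le d(j,i)+2M. \tag{4}$$
Choose a real number $\gamma$ with $\ell_k+2M<\gamma<u_k-2M$. If the gap of $v$ at cut $k$ is at most $\gamma$, let $v'=v$. Otherwise, obtain $v'$ by subtracting the multiple of $e_k$ that makes this gap equal to $\gamma$. Since $\gamma>M$, observation $(*)$ gives $v'\simeq_M v$.

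We check that $v'$ satisfies $G_Z$. It satisfies the edges that do not cross the cut, because $v$ does. Let $i<k\le j$. If $d(i,j)$ is finite, then so are all terms of (3), and
$$v'(x_j)-v'(x_i)\le d(i,k-1)+\gamma+d(k,j)<d(i,j).$$
The edge $x_j\to x_i$ was not deleted, so it is satisfied if $v'=v$. Otherwise the gap of $v'$ equals $\gamma$, and (4) gives
$$v'(x_i)-v'(x_j)\le d(j,k)-\gamma+d(k-1,i)<d(j,i).$$
Hence $v'\in Z$. ∎

The operator performs both operations at all cuts.

**Definition 7 (Normalization).** Let $Z$ be tame, and put $S_j=\sum_{k=1}^j\max(0,\ell_k-M-1)$. The zone $\mathrm{Norm}(Z)$ is defined by treating each edge $x_i\to x_j$ of $G_Z$, of weight $(\lhd,c)$, as follows:

- delete it if there is a wide cut $k$ with $i<k\le j$;
- otherwise give it the weight $(\lhd,\ c-S_j+S_i)$.

**Theorem 8.** Let $Z$ be tame and time-elapsed.

1. $\mathrm{Norm}(Z)$ is tame and time-elapsed, and $\mathrm{Norm}(Z)\equiv_M Z$.
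2. Its canonical graph is computed from $G_Z$ in $O(n^2)$ arithmetic operations.
3. The constants of this graph have absolute value at most $n(5M+1)$.
4. As $Z$ varies, $\mathrm{Norm}(Z)$ takes at most $B(n,M)=n!\,8^n(2M+2)^{n^2}$ values.

*Proof.* Shifting or opening one cut leaves the gap bounds at all other cuts unchanged. Shifting cut $k$ also preserves $u_k-\ell_k$. So the graph of Definition 7 is obtained by applying Lemma 5 at every cut and then Lemma 6 at every wide cut. In particular, it is canonical. No edge leaves $x_0$, so the zone is time-elapsed. This proves item 1.

The numbering is found by sorting, since $x\le y$ holds throughout $Z$ iff $d_Z(y,x)\le0$. Compute the sums $S_j$ and, for each $j$, the number of wide cuts among $1,\dots,j$. Each edge is then processed in constant time. This proves item 2.

From now on, $d$, $\ell_k$ and $u_k$ refer to $\mathrm{Norm}(Z)$. By construction,
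$$0\le\ell_k\le M+1,\qquad u_k\in\{\ell_k,\dots,\ell_k+4M\}\cup\{\infty\}. \tag{5}$$
Let $i<j$. If $d(i,j)$ is finite, then $u_{i+1},\dots,u_j$ are finite by (1), and
$$0\le d(i,j)\le u_{i+1}+\dots+u_j\le n(5M+1).$$
Repeated use of (2) gives
$$0\le-d(j,i)\le\ell_{i+1}+\dots+\ell_j+(j-i-1)M\le n(2M+1).$$
This proves item 3.

For item 4, fix one of the $n!$ numberings. There are $n^2$ pairs $(i,j)$ with $i\ge1$ and $j\ne i$. We choose their weights in increasing order of $|i-j|$, counting strictness. By (5), a pair $(k,k-1)$ has at most $2(2M+2)$ possibilities, and a pair $(k-1,k)$ has at most $4(2M+2)$.

If $|i-j|\ge2$, fix $h$ strictly between $i$ and $j$. The sum $\sigma=d(i,h)+d(h,j)$ is already determined, and $\sigma-M\le d(i,j)\le\sigma$. This leaves at most $2M+2$ possibilities, and only one if $\sigma=\infty$. Multiplying gives the bound. ∎

**Example.** Bouyer's counterexample [5] has $M=3$ and generates the zones
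$$Y_\alpha:\qquad 1\le x_2-x_1\le3,\qquad x_3-x_1=x_4-x_2=2\alpha+5.$$
They all imply $x_2-x_1=x_4-x_3$, and extrapolation loses this equality. Here only cut $1$ is wide, and $\ell_3=2\alpha+2$. Thus $\mathrm{Norm}(Y_\alpha)=Y_1$ for all $\alpha\ge1$, and the equality is kept.

We now show that the bounds of Theorem 8 are close to the best possible. Call two zones *indistinguishable* if they meet the same $M$-guards. This follows from $\equiv_M$. It is also necessary if one zone is to replace the other regardless of which transitions follow. An atomic $M$-guard that holds throughout a zone holds throughout every indistinguishable zone, because its negation is an $M$-guard.

**Proposition 9.** Consider the zones reachable in $M$-bounded automata with $n$ clocks.

1. At least $(M/(2n))^{n^2}$ of them are pairwise distinguishable.
2. For $n\ge4$, there is one such that every guard defining a zone indistinguishable from it has a constant at least $(n-3)M$.

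*Proof.* For item 1, let $h=\lfloor M/(2n)\rfloor$. For each of the $n^2$ pairs with $i\ge1$ and $j\ne i$, choose an integer $\varepsilon_{ij}\in[h,2h]$ and impose
$$x_j-x_i\le2h(j-i)+\varepsilon_{ij}.$$
This is an $M$-guard, and it is satisfied by $v(x_i)=2hi$. It defines an ordered, time-elapsed zone. That zone is reached by resetting $x_n,\dots,x_1$ in succession and then testing the guard.

Along a path with at least two edges, the $\varepsilon$-terms sum to at least $2h$. So each edge is a shortest path, and the $(h+1)^{n^2}$ choices give distinct zones. Distinct zones defined by $M$-guards are distinguishable.

For item 2, consider the following path. The first transition tests $x_2\le1$ and resets $x_1$ and $x_{n-1}$. It is taken at some time $\theta\in[0,1]$. Then come $(n-3)M+1$ rounds of two transitions each. The first tests $x_2=1$ and resets $x_2$, and the second tests $x_1=1$ and resets $x_1$. In round $j$ they are taken at times $j$ and $j+\theta$. For $1\le i\le n-4$, the second transition of round $iM$ also resets $x_{n-1-i}$.

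The final zone $Z$ consists of the valuations that satisfy, for some $\theta\in[0,1]$,
$$x_2-x_1=x_n-x_{n-1}=\theta,\qquad x_3-x_2=M+1-\theta,\qquad x_{k+1}-x_k=M\quad(3\le k\le n-2).$$
Let $Z'$ be indistinguishable from $Z$. It is ordered in the same way. It satisfies $x_3-x_2\ge M$, $x_n-x_{n-1}\le1$, and the equalities $x_{k+1}-x_k=M$ above. It contains a valuation $v$ with $x_2=x_1$ and a valuation $v'$ with $x_n-x_{n-1}=1$, but none with both properties.

Increase $v(x_n)$ to $v(x_{n-1})+1$. The new valuation is outside $Z'$, so it violates a defining constraint, necessarily of the form $x_n-x_k\lhd c$. For $k\ge3$ it agrees with $v'$ on $x_n-x_k$. Hence $k\le2$, and $c\ge v(x_n)-v(x_k)\ge(n-3)M$. ∎

## 4 Algorithm for reachability

Let $\mathcal A$ be $M$-bounded and let $\preccurlyeq$ be any simulation of $\mathcal A$, not necessarily finite. The simplest choice is equality, for which the test between zones is inclusion.

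**Reachability algorithm.** Start with an empty list Passed and a list Waiting containing $(q_0,Z_0)$. Note that $\mathrm{Norm}(Z_0)=Z_0$. Repeat the following steps.

**Step 1.** If Waiting is empty, answer "unreachable". Otherwise move a node $(q,Z)$ from Waiting to Passed. If $q\in F$, answer "reachable".

**Step 2.** For each transition $t$ from $q$ to a state $q_1$ with $\mathrm{Post}_t(Z)\ne\emptyset$, compute $Z_1=\mathrm{Norm}(\mathrm{Post}_t(Z))$. Add $(q_1,Z_1)$ to Waiting unless $(q_1,Z_1)\preccurlyeq(q_1,Z_1')$ for a node $(q_1,Z_1')$ in one of the lists.

**Theorem 10.** The algorithm stores at most $|Q|\cdot B(n,M)$ nodes and answers correctly. With inclusion as the test, each normalization and each comparison takes $O(n^2)$ operations.

*Proof.* By Lemma 4 and Theorem 8, every zone passed to $\mathrm{Norm}$ is tame and time-elapsed. Reflexivity ensures that no node is stored twice. This gives the bounds and termination.

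Follow the transitions that produced a stored node $(q,Z)$. By induction, using Lemma 2 and Theorem 8, the same transitions lead in the zone graph to a node $(q,Y)$ with $Y\equiv_M Z$. So every stored state is reachable.

Suppose now that the answer is "unreachable". The transitive closure $\preccurlyeq^*$ of the union of $\preccurlyeq$ and $\simeq_M$ is a simulation. We show that each node $(q,Y)$ of the zone graph is $\preccurlyeq^*$-simulated by a node $(q,Z)$ of Passed.

This holds for the initial node. If it holds for $(q,Y)$ and $\mathrm{Post}_t(Y)\ne\emptyset$, then $\mathrm{Post}_t(Z)$ is non-empty and
$$(q_1,\mathrm{Post}_t(Y))\preccurlyeq^*(q_1,\mathrm{Post}_t(Z))\preccurlyeq^*(q_1,\mathrm{Norm}(\mathrm{Post}_t(Z))).$$
The last node was stored or is simulated by a stored node, and all stored nodes end in Passed. This completes the induction. Since Passed contains no accepting state, none is reachable. ∎

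One can also store exact zones, as in [11], and discard $(q,Z)$ when $\mathrm{Norm}(Z)\subseteq\mathrm{Norm}(Z')$ for a stored node $(q,Z')$. The same proof applies. This test defines a preorder on reachable zones with index at most $B(n,M)$.

Since $\preccurlyeq$ need not be finite, we may also use the $LU$-simulation of [2] with infinite bounds on the clocks of diagonal constraints.

**Definition 11 ($LU$-bounds).** For $x\in X$, let $U(x)$ be the largest $c$ such that $x\lhd c$ occurs in $\mathcal A$, and let $L(x)$ be the largest $c$ such that $c\lhd x$ occurs. An empty maximum is $-\infty$. Then, for every diagonal constraint $y-x\lhd c$ of $\mathcal A$, raise $U(y)$ and $L(x)$ to $\infty$. Put $L(x_0)=U(x_0)=\infty$. Write $v\preccurlyeq_{LU}v'$ if, for every clock $x$,
$$v'(x)<v(x)\Rightarrow L(x)<v'(x)\qquad\text{and}\qquad v'(x)>v(x)\Rightarrow U(x)<v(x).$$

**Lemma 12.** The relation $\preccurlyeq_{LU}$ is a simulation of $\mathcal A$. For non-empty zones, $Z\preccurlyeq_{LU}Z'$ can be decided in $O(n^2)$ operations.

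*Proof.* The relation is a preorder, and it is preserved by common delays and resets. Suppose $v\preccurlyeq_{LU}v'$ and $v$ satisfies a constraint of $\mathcal A$. If the constraint is $x\lhd c$, then $v'(x)\le v(x)$. If it is $c\lhd x$, then $v'(x)\ge v(x)$ or $v'(x)>L(x)\ge c$. If it is a diagonal constraint $y-x\lhd c$, the infinite bounds force $v'(y)\le v(y)$ and $v'(x)\ge v(x)$. In each case $v'$ satisfies the constraint.

For the test we follow [14]. The valuations simulating $v$ are described by:

- $x\le v(x)$, for clocks with $v(x)\le U(x)$;
- $y\ge v(y)$, for clocks with $v(y)\le L(y)$;
- $y>L(y)$, for clocks with $v(y)>L(y)$.

All these edges touch $x_0$, and $G_{Z'}$ is canonical. So this set misses $Z'$ iff there is a negative cycle $x_0\to x\to y\to x_0$ whose middle edge belongs to $G_{Z'}$ and whose outer edges come from the list. The first edge is omitted if $x=x_0$, and the last if $y=x_0$.

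Let $(\lhd,c)$ be the weight of the middle edge. The cycle exists and is negative iff
$$v(x)\le\min(U(x),\,L(y)-c)\qquad\text{and}\qquad v\not\models y-x\lhd c. \tag{6}$$
Indeed, the first edge requires $v(x)\le U(x)$. If $v(y)\le L(y)$, negativity means $v\not\models y-x\lhd c$, which implies $v(x)\le L(y)-c$. If $v(y)>L(y)$, negativity means $v(x)\le L(y)-c$, which implies $v\not\models y-x\lhd c$.

Each condition in (6) is either independent of $v$ or is an edge entering $x$. A simple cycle cannot use two edges entering $x$. Hence $Z$ meets their conjunction iff it meets each of them. This is read from $G_Z$ in constant time for each pair $x,y$. ∎

**Theorem 13.** With $\preccurlyeq_{LU}$, the algorithm decides reachability for every timed automaton, using $O(n^2)$ operations per normalization and per comparison. On a diagonal-free automaton, and for the same search order, it keeps and discards the same successors as the algorithm that stores exact zones and prunes with $\preccurlyeq_{LU}$.

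*Proof.* The first statement combines Theorem 10 and Lemma 12. Without diagonal constraints, all bounds on $X$ are at most $M$, so $\simeq_M$ is contained in $\preccurlyeq_{LU}$. Each normalized zone is $\equiv_M$-equivalent to the exact zone along the same path. All tests therefore have the same outcomes. ∎

## 5 Normalizing arbitrary zones

The hardness result of [11] is stated for arbitrary zones. We now show that a polynomial-time normalization exists without any hypothesis on the zone.

We use the following theorem of Lenstra, Lenstra and Lovász [15]. Given $\alpha\in\mathbb Q^m$ and a rational $\varepsilon\in(0,1)$, one can compute in polynomial time a vector $p\in\mathbb Z^m$ and an integer $s$ such that
$$1\le s\le2^{m(m+1)/4}\varepsilon^{-m},\qquad\|s\alpha-p\|_\infty\le\varepsilon.$$

**Theorem 14.** Given a non-empty zone $Z$ and $M$, in binary, one can compute in polynomial time a zone $\mathrm{Red}(Z)\equiv_M Z$ defined with constants of absolute value at most $2^{O(n^4)}M$.

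*Proof.* Let $w\in\mathbb Z^m$ list the constants of $G_Z$, where $m\le n(n+1)$. We change these constants while keeping the edges and their strictness. Put $K=(n+1)M$. For a set $E$ of edges, write $w(E)$ for the sum of their constants.

We claim that a vector $w'$ defines an equivalent zone if it has the following property.

> $(**)$ For every set $E$ of at most $n+1$ edges, $w(E)$ and $w'(E)$ are equal, or both exceed $K$, or are both below $-K$.

The $\simeq_M$-class of a valuation $v$ is defined by the constraints $y-x\le v(y)-v(x)$ for $|v(y)-v(x)|\le M$, together with $y-x<-M$ for $v(y)-v(x)<-M$. These imply that all clocks are non-negative. The class misses a zone iff the two graphs together contain a negative simple cycle. The edges of the class contribute a number in $[-K,K]$ to a simple cycle. So by $(**)$, the same simple cycles are negative for $w$ and for $w'$. This proves the claim.

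Let $\varepsilon=1/(4n+4)$ and $W=\|w\|_\infty$. Suppose that
$$W>8K\cdot2^{m^2}\varepsilon^{-m}. \tag{7}$$
Apply the cited theorem to $\alpha=w/W$ and put $\lambda=W/s$. Then $\lambda>8K$, and
$$w=\lambda p+r\qquad\text{with}\qquad\|r\|_\infty\le\varepsilon\lambda.$$
Also $\|p\|_\infty\le s$, since $p$ is integral and $\varepsilon<1$. Consider the integer vector
$$w'=w-\lfloor\lambda/2\rfloor p=\lambda'p+r,\qquad\text{where}\quad\lambda/2\le\lambda'\le5\lambda/8.$$

If $|E|\le n+1$, then $|r(E)|\le\lambda/4$. When $p(E)=0$, we get $w(E)=w'(E)$. Otherwise both sums have the sign of $p(E)$ and absolute value at least $\lambda/4>K$. Thus $(**)$ holds. Moreover,
$$\|w'\|_\infty\le5W/8+\varepsilon W\le3W/4.$$
Repeat this step until (7) fails. This takes $O(\log W)$ rounds and gives the stated bound. ∎

Consequently, $\mathrm{Red}(Z)\subseteq\mathrm{Red}(Z')$ is a sound pruning test on all non-empty zones. It runs in polynomial time and has index at most $2^{O(n^6)}M^{n(n+1)}$. Without tameness, an exponential factor in the constants cannot be avoided.

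**Proposition 15.** For $n=4(k+1)$, there is a zone such that every guard defining a zone indistinguishable from it has a constant of absolute value at least $2^kM/n$.

*Proof.* Let $Z$ be defined by $b_i-a_i=b_i'-a_i'=3^iM$ for $0\le i\le k$, and let $Z'$ be indistinguishable from $Z$. For $i<k$, consider the three constraints
$$a_i-a_{i+1}\le0,\qquad a_i'-b_i\le0,\qquad b_{i+1}-b_i'\le0.$$
On $Z$ their left sides sum to $3^iM>0$, so $Z$ misses their conjunction. It meets the conjunction of any two, because the three pairs of clocks can be translated independently. The same holds for $Z'$.

Hence $G_{Z'}$ and these constraints contain a negative simple cycle that uses all three. Summing the differences along this cycle shows that, throughout $Z'$,
$$b_{i+1}-a_{i+1}>(b_i-a_i)+(b_i'-a_i').$$
The same argument applies to $b_{i+1}'-a_{i+1}'$. Since $b_0-a_0=b_0'-a_0'=M$ on $Z'$, we obtain $d_{Z'}(b_k,a_k)\le-2^kM$. This distance is a sum of at most $n$ defining constants. ∎

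## 6 Checking $Z\not\preccurlyeq Z'$ is hard for every simulation

Suppose that each timed automaton $\mathcal A$ is assigned a simulation $\preccurlyeq_{\mathcal A}$ of index at most $2^{P(|\mathcal A|)}$, where $P$ is a fixed polynomial with coefficients in $\mathbb N$. We assume nothing else about these simulations.

The reduction uses the following consequence of the definition: if $Z$ is a union of zones, each simulated by $Z'$, then $Z$ is simulated by $Z'$. The bound on the index will force the required simulations after a random translation.

### 6.1 Reduction from 3-SAT

Let $\varphi=C_1\wedge\dots\wedge C_m$ be a 3-CNF formula with $m\ge2$.

**Construction of the automaton.** Take clocks $r_0,\dots,r_m$, and two clocks $a_o,y_o$ for each occurrence $o$ of a literal. For $o$ in $C_i$, define
$$\begin{array}{lll}\beta(o)=i-1,& s_o=y_o-a_o&\text{if $o$ is positive},\\ \beta(o)=i,& s_o=a_o-y_o&\text{if $o$ is negative}.\end{array}$$
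*Block $j$* consists of $r_j$ and the clocks $a_o,y_o$ with $\beta(o)=j$.

The automaton $\mathcal A_\varphi$ has states $q_0,\dots,q_m$. For each $o$ in $C_i$, it has a transition from $q_{i-1}$ to $q_i$ with guard $s_o\le0$ and no reset. Write $\preccurlyeq$ for its simulation at state $q_0$.

**Choice of a translation.** Put $I=2^{P(|\mathcal A_\varphi|)}$. Let $T$ be the least power of two with $T\ge2mI$, and put $H=2mT$ and $D=6mH$. These numbers have polynomially many bits.

Let $w_0$ assign $0$ to $r_0$, the values $D,2D,\dots,4mD$ in some order to the remaining clocks $r_i$ and $a_o$, and the value $w_0(a_o)$ to $y_o$. For $1\le i\le m$, let $f_i$ be the vector whose value on block $j$ is $-j$ if $j<i$, and $m-j$ if $j\ge i$. Choose $k_1,\dots,k_m$ independently and uniformly in $\{1,\dots,T\}$, and put
$$w=w_0+\sum_{i=1}^mk_if_i.$$
We abbreviate $\hat x=x-w(x)$ and $h_i=\hat r_i-\hat r_{i-1}$. Note that $w(y_o)=w(a_o)$.

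**Construction of $Z$ and $Z'$.** Both zones include the constraints
$$\hat r_m=\hat r_0,\qquad\hat a_o=\hat r_{\beta(o)},\qquad0\le s_o\le H\qquad\text{for all }o. \tag{8}$$
The zone $Z(w)$ adds
$$h_i=0\quad\text{for all }i,\qquad s_o+s_{o'}\ge H\quad\text{for all complementary occurrences }o,o'. \tag{9}$$
The zone $Z'(w)$ adds
$$-H\le h_i\le s_o-1\qquad\text{for all $i$ and all $o$ in $C_i$}. \tag{10}$$

These can all be written as difference constraints. In (9), with $o$ positive, the equalities give $s_o+s_{o'}=\hat y_o-\hat y_{o'}$. In (10), $s_o-h_i$ equals $\hat y_o-\hat r_i$ for positive $o$, and $\hat r_{i-1}-\hat y_o$ for negative $o$.

Both zones are time-elapsed. They are also ordered: $x-r_0$ differs from $w_0(x)$ by at most $m^2T+mH+H<D/2$, and $s_o\ge0$ orders each pair $a_o,y_o$.

**Lemma 16.** If $\varphi$ is satisfiable, then $Z(w)\not\preccurlyeq Z'(w)$ for every choice of $w$.

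*Proof.* Fix a satisfying assignment. There is a valuation in $Z(w)$ with $s_o=0$ for the true occurrences and $s_o=H$ for the false ones. From it, $q_m$ is reachable.

On $Z'(w)$ we have $\sum_ih_i=0$, so every valuation has $h_i\ge0$ for some $i$. By (10), it has $s_o\ge1$ for all $o$ in $C_i$. These differences never change in $\mathcal A_\varphi$, so $q_m$ is not reachable from it. ∎

**Lemma 17.** If $\varphi$ is unsatisfiable, then $Z(w)\preccurlyeq Z'(w)$ with probability at least $1/2$.

*Proof.* Let $Y_i(w)$ be the zone obtained from $Z(w)$ by adding $s_o\ge H/2$ for all $o$ in $C_i$. It is non-empty, since all $s_o$ may equal $H$. We have
$$Z(w)=Y_1(w)\cup\dots\cup Y_m(w). \tag{11}$$
Otherwise, some valuation of $Z(w)$ would have an occurrence with $s_o<H/2$ in every clause. By (9), no two of these occurrences are complementary, so $\varphi$ would be satisfiable.

Next we show that
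$$Y_i(w+\tau f_i)\subseteq Z'(w)\qquad\text{for integers }1\le\tau\le T. \tag{12}$$
Take a valuation in the left side, and evaluate $\hat x$ and $h_j$ relative to $w$. It satisfies (8), because $f_i$ is constant on each block and vanishes on blocks $0$ and $m$. For $j\ne i$ it has $h_j=-\tau\in[-H,-1]$, which gives (10) for $C_j$. For $o$ in $C_i$ it has
$$0\le h_i=(m-1)\tau\le H/2-1\le s_o-1.$$
This proves (12).

Now fix $i$ and all $k_j$ with $j\ne i$. Let $Y^k$ denote $Y_i(w)$ for $k_i=k$. Call $k$ *bad* if there is no $k'$ with $k<k'\le T$ and $Y^k\preccurlyeq Y^{k'}$. List the zones with bad $k$ in decreasing order of $k$. None is simulated by an earlier one, so at most $I$ values are bad.

If $k_i$ is not bad, then (12) gives $Y_i(w)\preccurlyeq Z'(w)$. With probability at least $1-mI/T\ge1/2$, this holds for every $i$. The lemma now follows from (11). ∎

**Theorem 18.** For every family of simulations $\preccurlyeq_{\mathcal A}$ of index $2^{|\mathcal A|^{O(1)}}$, deciding $(q,Z)\not\preccurlyeq_{\mathcal A}(q,Z')$ is NP-hard under randomized polynomial-time reductions. This holds already for acyclic automata without resets whose only constant is $0$, and for ordered, time-elapsed zones. A polynomial-time test would imply $\mathrm{NP}=\mathrm{ZPP}$.

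*Proof.* Lemmas 16 and 17 give the reduction. With a polynomial-time test, they put unsatisfiability in $\mathrm{RP}$. Then $\mathrm{coNP}\subseteq\mathrm{RP}\subseteq\mathrm{NP}$, so $\mathrm{NP}=\mathrm{coNP}=\mathrm{RP}=\mathrm{coRP}=\mathrm{ZPP}$. ∎

Some bound on the index is needed, because of a padding argument. Take $M'=2^{2^{n^2}}M$. The simulation $\simeq_{M'}$ is finite [11]. If $Z'$ is given by an $M'$-guard, its test is plain inclusion. Otherwise the input has at least $2^{n^2}$ bits. One can then enumerate the $2^{O(n\log n)}$ possible shapes of a negative simple cycle between $G_{Z'}$ and the class of some $v\in Z$, and solve a linear program in $v$ for each, all in polynomial time.

## 7 Conclusion

Forward analysis with diagonal constraints can be carried out with one zone per successor and quadratic cost per normalization and comparison. The reason is that reachable zones satisfy inequality (2), so large lower bounds can be translated away and wide gaps can be opened. On arbitrary zones, a sound polynomial-time pruning test of exponential index still exists. Unless $\mathrm{NP}=\mathrm{ZPP}$, no such test is induced by a simulation between configurations.

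Two questions remain. Theorem 18 allows zones that are not reachable in $\mathcal A$, so it leaves open whether some simulation of exponential index has an easy test on the reachable zones alone. Also, our test may discard fewer nodes than those of [11, 12], and we have not compared the methods experimentally.

## References

[1] R. Alur, D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126, 1994.

[2] G. Behrmann, P. Bouyer, K. G. Larsen, R. Pelánek. Lower and upper bounds in zone-based abstractions of timed automata. *Software Tools for Technology Transfer* 8, 2006.

[3] J. Bengtsson, W. Yi. Timed automata: semantics, algorithms and tools. In *Lectures on Concurrency and Petri Nets*, LNCS 3098, 2004.

[4] B. Bérard, A. Petit, V. Diekert, P. Gastin. Characterization of the expressive power of silent transitions in timed automata. *Fundamenta Informaticae* 36, 1998.

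[5] P. Bouyer. Forward analysis of updatable timed automata. *Formal Methods in System Design* 24, 2004.

[6] P. Bouyer, F. Chevalier. On conciseness of extensions of timed automata. *Journal of Automata, Languages and Combinatorics* 10, 2005.

[7] P. Bouyer, P. Gastin, F. Herbreteau, O. Sankur, B. Srivathsan. Zone-based verification of timed automata: extrapolations, simulations and what next? *FORMATS*, 2022. arXiv:2207.07479.

[8] P. Bouyer, F. Laroussinie, P.-A. Reynier. Diagonal constraints in timed automata: forward analysis of timed systems. *FORMATS*, 2005.

[9] C. Daws, S. Tripakis. Model checking of real-time reachability properties using abstractions. *TACAS*, 1998.

[10] A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.

[11] P. Gastin, S. Mukherjee, B. Srivathsan. Reachability in timed automata with diagonal constraints. *CONCUR*, 2018. arXiv:1806.11007.

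[12] P. Gastin, S. Mukherjee, B. Srivathsan. Fast algorithms for handling diagonal constraints in timed automata. *CAV*, 2019. arXiv:1904.08590.

[13] F. Herbreteau, B. Srivathsan, I. Walukiewicz. Efficient emptiness check for timed Büchi automata. *Formal Methods in System Design* 40, 2012. arXiv:1104.1540.

[14] F. Herbreteau, B. Srivathsan, I. Walukiewicz. Better abstractions for timed automata. *Information and Computation* 251, 2016. arXiv:1110.3705.

[15] A. K. Lenstra, H. W. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Mathematische Annalen* 261, 1982.
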